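\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\KK{\mathbb{K}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\fh{\mathfrak{h}}
\def\wt{\mathrm{wt}}
\def\fin{\mathrm{end}}

\title{Alcove walks, a reflection principle\\ and Hall-Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Sections 3 and 4 of this paper derive the alcove walk formulas of Ram \cite{Ra} from one rank one computation. Start some walks in an alcove lying between the hyperplanes $H_{\alpha_i,0}$ and $H_{\alpha_i,1}$, and start others in its mirror image in $H_{\alpha_i,0}$. Lemma \ref{reflection} says that the two generating functions differ by the operator $T_i^{-1}$. Its proof looks only at the first step of the walks, and there are three cases. Section 2 collects the background on root systems.

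The main results of \cite{Ra}, numbered as in the arXiv text, are
\begin{enumerate}
\item[(a)] the expansion of $T_{w^{-1}}^{-1}X^\lambda$ in the elements $X^\mu T_{v^{-1}}^{-1}$ (Theorem 3.3 there),
\item[(b)] Schwer's monomial expansion of the Hall-Littlewood polynomial $P_\lambda$ (Theorem 4.2a),
\item[(c)] a rule for multiplying two Hall-Littlewood polynomials (Theorem 4.9),
\item[(d)] a rule for restricting $P_\lambda$ to a Levi subsystem (Theorem 4.10).
\end{enumerate}
Theorems \ref{change} and \ref{monomial} below give (a) and (b) in full. Statements (c) and (d) are false as printed: in type $A_2$ each gives $P_\rho=P_\rho+q^{-2}(1-q^{-2})$, as Remark \ref{counter} shows. Theorem \ref{product} is a single formula containing the corrected forms of both. The corrections are to confine the walks to the chamber and to include a stabilizer factor. Both features are already present in Schwer's product rule \cite[Theorem 1.3]{Sc} (see also \cite[\S4.5]{Yi}).

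The shortest earlier proofs that I know, in \cite{Sc}, \cite{Ra} and \cite[Appendix B]{PaR}, treat a step of a walk as right multiplication by one of $T_0,\ldots,T_n$ in the affine Hecke algebra. Their final expansion is short, but it has substantial prerequisites. The Iwahori-Matsumoto or alcove walk presentation must be matched with the Bernstein presentation. For the walk presentation this was completed by G\"ortz \cite{Go}, using the word property of Coxeter groups. The Satake isomorphism and Macdonald's spherical function formula are then needed to reach the explicit polynomial $P_\lambda$, and for (c) and (d) the paper \cite{Ra} adds root operators and tensor products of $q$-crystals. Other approaches to these and related formulas use double affine Hecke algebras \cite{RY,Yi}, use buildings \cite{GL,KM,Ha,Wa}, or take (a) as input \cite{MNS}.

The proof here has none of these prerequisites. It obtains (a) directly from the Bernstein relations, with no generator $T_0$ and no comparison of different walks to the same alcove. It obtains (b)--(d) directly from the symmetrization formula for $P_\lambda$, using neither the Hecke algebra nor any braid relation. The walk presentation and Macdonald's formula come out as consequences (Remarks \ref{presentation} and \ref{samedef}).

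Several of the ideas have earlier sources. Reflecting a walk in $H_{\alpha_i,0}$ is how \cite{Ra} and \cite{Go} deduce the Bernstein relation from the walk presentation, and Lemma \ref{reflection} turns that argument around. At $q^{-1}=0$, Pittie-Ram \cite{PiR} and Lenart-Postnikov \cite{LP} also proceed by commuting a Demazure operator past a sum over paths, using root operators and the Yang-Baxter equation, respectively. The name ``reflection principle'' is borrowed from lattice path counting \cite{GZ}. The operators of Section 4.1 are Lusztig's \cite{Lu1}, and their interplay with symmetrization is standard (see \cite{NR}). The weight given in Lemma \ref{wall} to a fold on a wall of the chamber is Schwer's.

\section{The affine Weyl group}

The facts in this section are found in \cite[Ch.\ V, VI]{Bou} and \cite[\S2.1]{GP}.

Let $R$ be a reduced root system spanning $\fh_\RR^*$, with positive roots $R^+$, simple roots $\alpha_i$ for $i\in I=\{1,\ldots,n\}$, weight lattice $P$ and Weyl group $W$. The simple reflection $s_i$ permutes $R^+\setminus\{\alpha_i\}$. For $\alpha\in R^+$ and $k\in\ZZ$ the hyperplane
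$$H_{\alpha,k}=\{\xi\mid\langle\xi,\alpha^\vee\rangle=k\}
\qquad\hbox{has \emph{positive side}}\qquad
\{\xi\mid\langle\xi,\alpha^\vee\rangle>k\}.$$
These hyperplanes cut $\fh_\RR^*$ into open \emph{alcoves}. Let $A$ be the alcove on which $0<\langle\xi,\alpha^\vee\rangle<1$ for all $\alpha\in R^+$. Write $H_j$ for its walls and $s_j$ for the reflections in them, with $H_i=H_{\alpha_i,0}$ for $i\in I$. If $R$ is irreducible then $0\le j\le n$.

Let $t_\mu$ be translation by $\mu$, let $\widetilde W=\{t_\mu v\mid \mu\in P,\ v\in W\}$, and let $\Omega$ be the stabilizer of $A$ in $\widetilde W$. The \emph{$j$-wall} of $x\in\widetilde W$ is $xH_j$. It is the only hyperplane separating $xA$ from $xs_jA$, and the reflection in it is $xs_jx^{-1}$. We say that $x$ lies in a region when $xA$ does. The \emph{$i$-strip} is the region $0<\langle\xi,\alpha_i^\vee\rangle<1$, and $t_\mu v$ lies in it exactly when
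\begin{equation}\label{strip}
\langle\mu,\alpha_i^\vee\rangle=0\ \hbox{ and }\ \ell(s_iv)>\ell(v),
\qquad\hbox{or}\qquad
\langle\mu,\alpha_i^\vee\rangle=1\ \hbox{ and }\ \ell(s_iv)<\ell(v).
\end{equation}

Fix $y\in\widetilde W$ and an expression, not necessarily reduced,
\begin{equation}\label{word}
y=s_{j_1}\cdots s_{j_r}g,\qquad g\in\Omega.
\end{equation}
An \emph{alcove walk} of this type is a sequence $p=(x_0,\ldots,x_r)$ in $\widetilde W$ whose $k$th step is either a \emph{crossing}, $x_k=x_{k-1}s_{j_k}$, or a \emph{fold}, $x_k=x_{k-1}$. The \emph{sign} of the step is the side of the $j_k$-wall of $x_{k-1}$ on which $x_k$ lies. Let $f(p)$ be the number of folds and $f^-(p)$ the number of negative folds. Define $\wt(p)\in P$ and $\varphi(p)\in W$ by
$$\fin(p)=x_rg=t_{\wt(p)}\varphi(p).$$
Let $\epsilon_1,\ldots,\epsilon_r$ be the signs of the steps of the nonfolded walk starting at $1$, and put
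$$\Gamma(x)=\{\hbox{walks of type \eqref{word} with $x_0=x$, in which a fold at step $k$ has sign $\epsilon_k$}\}.$$

For $J\subseteq I$ let $W_J=\langle s_i\mid i\in J\rangle$, let $R_J^+$ be its set of positive roots, and put
$$C_J=\{\xi\mid \langle\xi,\alpha_i^\vee\rangle>0\hbox{ for }i\in J\},
\qquad P_J^+=P\cap\overline{C_J},\qquad P^+=P_I^+.$$
Let $W_\mu$ be the stabilizer of $\mu$ in $W$ and let $W_{J,\mu}=W_J\cap W_\mu$. If $\mu\in P_J^+$ then $W_{J,\mu}$ is generated by simple reflections. Let $W_J^\mu$ be the set of minimal length representatives of $W_J/W_{J,\mu}$, and write $W^\mu=W_I^\mu$. For $U\subseteq W$ put $U(t)=\sum_{u\in U}t^{\ell(u)}$, so that $W_J(t)=W_J^\mu(t)W_{J,\mu}(t)$.

Finally, let $\lambda\in P^+$ and $K\subseteq I$, and let $v$ run over the elements of $W^\lambda$ which have minimal length in $W_Kv$. Then $v\lambda\in P_K^+$, and the double coset decomposition of $W$ gives
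\begin{equation}\label{cosets}
W^\lambda=\bigsqcup_v W_K^{v\lambda}\,v,
\qquad\hbox{with}\quad \ell(uv)=\ell(u)+\ell(v)\quad\hbox{for } u\in W_K^{v\lambda}.
\end{equation}

\section{The affine Hecke algebra}

\subsection{The reflection principle}

Let $\KK$ be a field, let $q\in\KK^\times$ and put $z=q-q^{-1}$. Let $M$ be a vector space with operators $X^\mu$, $\mu\in P$, and invertible operators $T_i$, $i\in I$, such that
\begin{equation}\label{rels}
\begin{gathered}
X^0=1,\qquad X^\mu X^\nu=X^{\mu+\nu},\qquad T_i-T_i^{-1}=z,\\
T_iX^\mu=X^{s_i\mu}T_i+z\,\frac{X^\mu-X^{s_i\mu}}{1-X^{-\alpha_i}}.
\end{gathered}
\end{equation}
Three special cases of the last relation are
\begin{align}
T_i^{-1}X^\mu&=X^\mu T_i^{-1} &&\hbox{if }\langle\mu,\alpha_i^\vee\rangle=0,\label{B0}\\
T_i^{-1}X^\mu&=X^{s_i\mu}T_i &&\hbox{if }\langle\mu,\alpha_i^\vee\rangle=1,\label{B1}\\
T_i^{-1}X^{\alpha_i}&=X^{-\alpha_i}T_i+z.\label{B2}
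\end{align}
Suppose that we are also given vectors $e_v\in M$, $v\in W$, with
\begin{equation}\label{ev}
e_{s_iv}=T_i^{-1}e_v\qquad\hbox{whenever }\ell(s_iv)>\ell(v),
\end{equation}
and define $E\colon\widetilde W\to M$ by $E(t_\mu v)=X^\mu e_v$.

Call a function $F\colon\widetilde W\to M$ \emph{reflective} if $F(t_\mu x)=X^\mu F(x)$ for all $\mu$ and $x$, and
$$F(s_ix)=T_i^{-1}F(x)\qquad\hbox{whenever $i\in I$ and $x$ lies in the $i$-strip.}$$
By \eqref{strip} such a function is determined by $F(1)$: for any reduced word $w=s_{i_1}\cdots s_{i_l}$ in $W$,
\begin{equation}\label{determined}
F(t_\mu w)=X^\mu\,T_{i_1}^{-1}\cdots T_{i_l}^{-1}F(1).
\end{equation}
One step of a walk is recorded by the operators $(D_gF)(x)=F(xg)$, for $g\in\Omega$, and
$$(D_j^\pm F)(x)=\begin{cases}
F(xs_j)\pm zF(x), &\hbox{if $x$ is on the $\pm$ side of its $j$-wall,}\\
F(xs_j), &\hbox{otherwise.}
\end{cases}$$

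\begin{lemma}\label{reflection}
The function $E$ is reflective. If $F$ is reflective then so are $D_gF$ and $D_j^\pm F$.
\end{lemma}

\begin{proof}
Translations preserve positive sides, so the condition on $t_\mu$ holds for all these functions. Let $x$ lie in the $i$-strip. The equality $E(s_ix)=T_i^{-1}E(x)$ follows from \eqref{ev}, together with \eqref{B0} in the first case of \eqref{strip} and \eqref{B1} in the second. The claim for $D_gF$ holds because $xgA=xA$. Since $D_j^-=D_j^+-z$, it remains to show that $G=D_j^+F$ satisfies $G(s_ix)=T_i^{-1}G(x)$. Let $H$ be the $j$-wall of $x$, so that $s_iH$ is the $j$-wall of $s_ix$.

\smallskip\noindent
\emph{Case 1: $H=H_{\beta,k}$ with $\beta\ne\alpha_i$.} Then $xs_j$ also lies in the $i$-strip. Since $s_i\beta\in R^+$, the reflection $s_i$ takes the positive side of $H$ to the positive side of $s_iH$. So the equality holds term by term.

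\smallskip\noindent
\emph{Case 2: $H=H_{\alpha_i,0}$.} Then $xs_j=s_ix$, with $x$ on the positive side of $H$ and $s_ix$ on the negative side. So
$$G(x)=(T_i^{-1}+z)F(x)=T_iF(x)\qquad\hbox{and}\qquad G(s_ix)=F(x).$$

\noindent
\emph{Case 3: $H=H_{\alpha_i,1}$.} Then $xs_j=t_{\alpha_i}s_ix$ and $s_ixs_j=t_{-\alpha_i}x$. Here $x$ is on the negative side of $H$, and $s_ix$ is on the positive side of $s_iH=H_{\alpha_i,-1}$. So
$$G(x)=X^{\alpha_i}T_i^{-1}F(x)\qquad\hbox{and}\qquad G(s_ix)=(X^{-\alpha_i}+zT_i^{-1})F(x),$$
and the equality follows from \eqref{B2}.
\end{proof}

\begin{prop}\label{walksum}
For any expression \eqref{word}, the function
$$F_y(x)=\sum_{p\in\Gamma(x)}(-1)^{f^-(p)}z^{f(p)}E(\fin(p))$$
is reflective, and $F_y(1)=E(y)$.
\end{prop}

\begin{proof}
Sorting the walks by their successive steps gives $F_y=D_{j_1}^{\epsilon_1}\cdots D_{j_r}^{\epsilon_r}D_gE$, which is reflective by Lemma \ref{reflection}. Just before step $k$ the nonfolded walk from $1$ is on the side $-\epsilon_k$ of the wall, where it may not fold. So it is the only walk in $\Gamma(1)$.
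\end{proof}

\subsection{The change of basis formula}

The \emph{affine Hecke algebra} $\tilde H$ is generated by the $X^\mu$ and the $T_i$, $i\in I$, subject to \eqref{rels} and the braid relations. For a reduced word $w=s_{i_1}\cdots s_{i_l}$ put $T_w=T_{i_1}\cdots T_{i_l}$. The following theorem is \cite[Theorem 3.3]{Ra}. There the expression for $t_\lambda$ is reduced, and each walk is preceded by a fixed minimal walk from $1$ to $w$.

\begin{thm}\label{change}
Let $\lambda\in P$ and $w\in W$, and fix any expression \eqref{word} for $t_\lambda$. Then
$$T_{w^{-1}}^{-1}X^\lambda=\sum_{p\in\Gamma(w)}(-1)^{f^-(p)}(q-q^{-1})^{f(p)}X^{\wt(p)}T_{\varphi(p)^{-1}}^{-1}.$$
\end{thm}

\begin{proof}
Let $M=\tilde H$, with the action by left multiplication, and let $e_v=T_{v^{-1}}^{-1}$. The right side is $F_{t_\lambda}(w)$. By Proposition \ref{walksum} and \eqref{determined} this equals $T_{w^{-1}}^{-1}X^\lambda$.
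\end{proof}

\begin{remark}\label{presentation}
In \cite{Ra} the algebra is presented by walks. Once the folds are replaced by the scalars $\pm z$, the generators are $g\in\Omega$ and the crossings $c_j^\pm$. The relations amount to $c_j^+-c_j^-=z$ and the equality of nonfolded walks from $1$ having the same end. To identify this algebra with $\tilde H$, send $g$ to $E(g)$ and $c_j^\pm$ to $(D_j^\pm E)(1)$. By Lemma \ref{reflection} and \eqref{determined},
$$E(x)E(g)=E(xg)\qquad\hbox{and}\qquad E(x)\cdot(D_j^\pm E)(1)=(D_j^\pm E)(x).$$
Hence every nonfolded walk from $1$ to $x$ is sent to $E(x)$, and the map is well defined. The nonfolded walks span, since their span is stable under right multiplication by the generators. The $E(x)$ form a basis of $\tilde H$ \cite[\S3]{Lu2}, so the map is an isomorphism. This basis theorem is used nowhere else in the paper.
\end{remark}

\section{Polynomials and symmetric functions}

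Put $t=q^{-2}$, so that $z=q(1-t)$. Assume that $W(t)\ne0$, as is implicit in \cite[\S4]{Ra}. Then $W_J(t)\neq 0$ for all $J\subseteq I$. Let $\KK[P]$ be the group algebra of $P$, with $wX^\mu=X^{w\mu}$. For $h\in\KK[P]$ and $\mu\in P_J^+$ define
$$\Pi_Jh=\sum_{w\in W_J}w\Big(h\prod_{\alpha\in R_J^+}b_\alpha\Big),
\quad\hbox{where}\quad b_\alpha=\frac{1-tX^{-\alpha}}{1-X^{-\alpha}},
\qquad\hbox{and}\qquad P_\mu^J=\frac{\Pi_JX^\mu}{W_{J,\mu}(t)}.$$
The \emph{Hall-Littlewood polynomials} are the $P_\lambda=P_\lambda^I$, $\lambda\in P^+$.

The operator $\Pi_J$ commutes with multiplication by $W_J$-invariants, and Macdonald's identity \cite{Mac2} says that
\begin{equation}\label{poincare}
\Pi_J1=W_J(t).
\end{equation}
Here is a proof, over $\ZZ[t]$. The left side is an alternating Laurent polynomial divided by the Weyl denominator of $W_J$, so it is a $W_J$-invariant Laurent polynomial \cite[VI \S3.3]{Bou}. Expand it as a power series in the $X^{-\alpha_i}$, $i\in J$. For $\alpha\in R_J^+$ the constant terms of $b_\alpha$ and $b_{-\alpha}$ are $1$ and $t$, so the constant term of $\Pi_J1$ is $W_J(t)$. No other term occurs, because the longest element of $W_J$ takes the cone $\sum_{i\in J}\ZZ_{\le0}\alpha_i$ to its negative.

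\subsection{Demazure-Lusztig operators}

From now on $M=\KK[P]$, with $X^\mu$ acting by multiplication and
$$T_ih=q\,s_ih+z\,\frac{h-s_ih}{1-X^{-\alpha_i}}.$$
Substituting $X^\mu h$ for $h$ gives the last relation in \eqref{rels}. Comparing the coefficients of $h$ and $s_ih$ gives
\begin{equation}\label{factor}
(T_i+q^{-1})h=q\,(1+s_i)(b_{\alpha_i}h).
\end{equation}
Since $T_i-q$ kills $s_i$-invariants, $(T_i-q)(T_i+q^{-1})=0$. Thus all of \eqref{rels} holds. Since $T_i1=q$, Section 3.1 applies with
$$e_v=q^{-\ell(v)},\qquad E(t_\mu v)=q^{-\ell(v)}X^\mu.$$

Let $i\in J$. The product of the $b_\alpha$ over $R_J^+\setminus\{\alpha_i\}$ is $s_i$-invariant. So pairing $w$ with $ws_i$ in the definition of $\Pi_J$ and using \eqref{factor} shows that $\Pi_J$ has $T_i+q^{-1}$ as a right factor. Therefore
\begin{equation}\label{absorb}
\Pi_JT_i=q\,\Pi_J\qquad\hbox{for } i\in J.
\end{equation}

\subsection{Hall-Littlewood polynomials}

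\begin{prop}\label{symm}
Let $\mu\in P_J^+$ and let $F$ be a reflective function with $F(1)=X^\mu$. Then
$$P_\mu^J=\sum_{u\in W_J^\mu}q^{-\ell(u)}F(u).$$
\end{prop}

\begin{proof}
Let $\chi=\sum_{w\in W_J}q^{-\ell(w)}F(w)$. For $i\in J$, pairing $w$ with $s_iw$ shows that $\chi$ is in the image of $1+q^{-1}T_i^{-1}=q^{-1}(T_i+q^{-1})$. So $\chi$ is $W_J$-invariant by \eqref{factor}, and $\Pi_J\chi=W_J(t)\chi$ by \eqref{poincare}. On the other hand, \eqref{determined} and \eqref{absorb} give $\Pi_J\chi=W_J(t)\Pi_JX^\mu$. Hence $\chi=\Pi_JX^\mu$.

If $s_i\mu=\mu$ then $T_i$ acts on the vector $X^\mu$ by $q$. So \eqref{determined} gives $F(uv)=q^{-\ell(v)}F(u)$ for $u\in W_J^\mu$ and $v\in W_{J,\mu}$. Thus $\chi$ is $W_{J,\mu}(t)$ times the sum in the statement.
\end{proof}

Now let $\lambda\in P^+$ and fix a reduced expression \eqref{word} for $t_\lambda$. The nonfolded walk $p_\lambda$ from $1$ crosses the hyperplanes $H_{\alpha,k}$ with $1\le k\le\langle\lambda,\alpha^\vee\rangle$, once each, and no others. So all its steps are positive, and $\Gamma(x)$ is the set of \emph{positively folded} walks of this type starting at $x$. Put
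$$B_q(p_\lambda)=\bigsqcup_{w\in W^\lambda}\Gamma(w)
\qquad\hbox{and}\qquad
d(p)=\ell(\iota(p))+\ell(\varphi(p))-f(p),$$
where $\iota(p)\in W^\lambda$ is the starting point of $p$. The following is \cite[Theorem 1.1]{Sc} in the form given in \cite[Theorem 4.2a]{Ra}.

\begin{thm}\label{monomial}
For $\lambda\in P^+$,
$$P_\lambda=\sum_{p\in B_q(p_\lambda)}q^{-d(p)}(1-t)^{f(p)}X^{\wt(p)}.$$
\end{thm}

\begin{proof}
Apply Proposition \ref{symm}, with $J=I$, to the function $F_{t_\lambda}$ of Proposition \ref{walksum}.
\end{proof}

\begin{remark}\label{samedef}
Let $\mathbf 1_0$ be the idempotent of the finite Hecke algebra with $T_i\mathbf 1_0=q\mathbf 1_0$ for all $i\in I$. Theorem \ref{change} gives $T_{u^{-1}}^{-1}X^\mu\mathbf 1_0=F_{t_\mu}(u)\mathbf 1_0$, where $F_{t_\mu}$ has values in $\KK[P]$. So Proposition \ref{symm} gives
$$P_\mu^J\mathbf 1_0=\sum_{u\in W_J^\mu}q^{-\ell(u)}T_{u^{-1}}^{-1}X^\mu\mathbf 1_0.$$
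This equation is the definition of $P_\mu$ and $P_\mu^J$ in \cite{Ra}, so the two definitions agree. For $J=I$ their agreement is Macdonald's formula \cite{Mac1}.
\end{remark}

\subsection{Products and restrictions}

Keep $\lambda\in P^+$ and its reduced expression, and let $F=F_{t_\lambda}$. Write $p\subseteq C_J$ if every alcove of $p$ lies in $C_J$. Let $c_J(p)$ be the number of folds of $p$ whose wall is one of the $H_{\alpha_i,0}$, $i\in J$.

\begin{lemma}\label{wall}
If $x$ lies in $C_J$ then
$$\Pi_JF(x)=\sum_{p\in\Gamma(x),\ p\subseteq C_J}q^{c_J(p)}z^{f(p)-c_J(p)}\,\Pi_JE(\fin(p)).$$
\end{lemma}

\begin{proof}
Expand $\Pi_J\big((D_{j_1}^+\cdots D_{j_r}^+D_gE)(x)\big)$ one step at a time. At each stage we must expand a term $\Pi_J\big((D_j^+G)(x')\big)$, where $x'$ lies in $C_J$ and $G$ is reflective by Lemma \ref{reflection}. If the $j$-wall of $x'$ is not a wall of $C_J$ then $x's_j$ lies in $C_J$, and we use the definition of $D_j^+$. If it is $H_{\alpha_i,0}$ with $i\in J$, then Case 2 of Lemma \ref{reflection} and \eqref{absorb} give
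$$\Pi_J\big((D_j^+G)(x')\big)=\Pi_JT_iG(x')=q\,\Pi_JG(x').$$
This is a fold of weight $q$, with no crossing term.
\end{proof}

Let $\mu+p$ denote the translate of the walk $p$ by $\mu$. In the following theorem the case $J=I$ is the product rule. The case $\mu=0$ is the restriction rule, since $P_0^J=1$ by \eqref{poincare}.

\begin{thm}\label{product}
Let $J\subseteq I$, $\mu\in P_J^+$ and $\lambda\in P^+$. Then
$$P_\mu^JP_\lambda=\sum_{\substack{p\in B_q(p_\lambda)\\ \mu+p\subseteq C_J}}
q^{-d(p)}(1-t)^{f(p)-c_J(\mu+p)}\,
\frac{W_{J,\mu+\wt(p)}(t)}{(W_{J,\mu}\cap W_{\iota(p)\lambda})(t)}\;P^J_{\mu+\wt(p)}.$$
\end{thm}

\begin{proof}
Let $K=\{i\in J\mid\langle\mu,\alpha_i^\vee\rangle=0\}$, so that $W_K=W_{J,\mu}$. Since $P_\lambda$ is $W$-invariant, Proposition \ref{symm} gives
$$W_K(t)P_\mu^JP_\lambda=\Pi_J(X^\mu P_\lambda)=\sum_{w\in W^\lambda}q^{-\ell(w)}\,\Pi_JF(t_\mu w).$$
Write $w=uv$ as in \eqref{cosets}. The $v$ which occur are the elements of $W^\lambda$ for which $t_\mu v$ lies in $C_J$. By \eqref{determined}, \eqref{B0} and \eqref{absorb}, we have $\Pi_JF(t_\mu uv)=q^{-\ell(u)}\Pi_JF(t_\mu v)$. Summing $t^{\ell(u)}$ over $u\in W_K^{v\lambda}$ gives $W_K(t)/W_{K,v\lambda}(t)$, and so
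$$P_\mu^JP_\lambda=\sum_v\frac{q^{-\ell(v)}}{W_{K,v\lambda}(t)}\,\Pi_JF(t_\mu v).$$
Now apply Lemma \ref{wall}. If $\mu+p\subseteq C_J$ then $\nu=\mu+\wt(p)$ is in the closure of its last alcove. Hence $\nu\in P_J^+$ and $\Pi_JE(\fin(\mu+p))=q^{-\ell(\varphi(p))}W_{J,\nu}(t)P_\nu^J$.
\end{proof}

\begin{remark}\label{counter}
Theorems 4.9 and 4.10 of \cite{Ra} differ from Theorem \ref{product} in two ways. They omit the ratio of Poincar\'e polynomials, which is $1$ at $t=0$. They also admit every walk which avoids the hyperplanes $H_{\alpha_i,-1}$, $i\in J$, even if it leaves $C_J$.

To see that they fail, take type $A_2$, a real $q>1$, and $\lambda=\rho=\alpha_1+\alpha_2$, with $t_\rho=s_0s_1s_2s_1$. Consider when a walk in $B_q(p_\rho)$ meets $H_{\alpha_1,-1}$ or $H_{\alpha_2,-1}$.
\begin{itemize}
\item From $s_1s_2$ or $s_2s_1$ it does so at step 1, from $s_2$ at step 2, and from $s_1$ at step 4.
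\item From $s_1s_2s_1$ it does so at step 2 if step 1 is a crossing.
\item From $s_1s_2s_1$ it may instead fold on $H_{\rho,-1}$. It then makes three positive crossings around the origin and ends at $1$, meeting neither hyperplane. This walk has $\wt(p)=0$, $f(p)=1$, $c_I(p)=0$ and $d(p)=2$.
\item From $1$ it is $p_\rho$, which meets neither hyperplane.
\end{itemize}
So Theorem 4.9 with $\mu=0$ and Theorem 4.10 with $J=I$ both assert that
$$P_\rho=P_\rho+t(1-t).$$
The same equation results from Theorem 4.8 of \cite{Ra}, as it is applied there. Reading $B_q(p_\rho)$ as a proper subset of these walks, generated by root operators, does not help. Every walk has a positive coefficient, so Theorem 4.10 would then fail for $J=\emptyset$, and Theorem 4.9 for $\mu$ far from the walls.

Confining the walks to $C_J$ is not enough without the ratio. In type $A_1$, with fundamental weight $\omega$, one has $P_\omega^2=P_{2\omega}+(1+t)P_0$. The second term comes from a single walk, and its coefficient $1+t$ is exactly the ratio.
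\end{remark}

\end{document}
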